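\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[A Sturm theorem for double sums]{A Sturm theorem for double sums and mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Sturm's theorem, a congruence for a modular form can be settled by a finite computation. We prove the same, for every modulus and every arithmetic progression, for all linear combinations of modular forms of integral weight and double sums with quadratic exponent. These include Hecke-type sums, Appell-Lerch sums, Lambert series and false theta functions. We deduce a corresponding result for combinations of mock theta functions and partial theta functions.
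\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Ramanujan's congruence $p(5n+4)\equiv 0 \pmod 5$ is the model for a great number of statements of the form
\[ a(An+B)\equiv 0 \pmod m \]
about the coefficients of $q$-series. If the series is a modular form, Sturm's theorem \cite{sturm} reduces such a statement to finitely many cases, and Radu \cite{radu} has turned this into a practical algorithm. Craig \cite{craig} recently gave a bound of the same type for quasimodular forms.

Waldherr \cite{waldherr} pointed out the lack of a general method outside the modular world. He found one for two mock theta functions and used it to prove, for example, that $a_\omega(40n+27)\equiv0\pmod 5$. His method requires the progression to avoid the non-holomorphic part of the associated harmonic weak Maass form, so that the sieved series is modular after all. Later work gives necessary conditions for congruences of mock modular forms. We mention Andersen \cite{andersen}, Beckwith-Raum-Richter \cite{brr}, who treat Hurwitz class numbers on progressions meeting the non-holomorphic part, and Wang \cite{wang}, who treats the case where $A=m$ is prime.

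In this paper we give a decision procedure for a large class of series which need not be modular on any progression. A \textit{double sum} is a series
\[ \sum_{(x,y)\in \Pi\cap\Z^2}\phi(x,y)\,q^{Q(x,y)}. \]
Here $\Pi\subseteq\R^2$ is defined by finitely many rational linear inequalities, $\phi:\Z^2\to\Z$ is a quasi-polynomial, and $Q\in\Q[x,y]$ has degree at most $2$. We only assume that for every $X$ there are finitely many points of $\Pi\cap\Z^2$ with $Q\le X$. Hecke-type sums, partial theta functions and false theta functions of rank two are finite sums of double sums. So are Appell-Lerch and Lambert series such as
\[ \sum_{n\in\Z}\frac{(-1)^nq^{3n(n+1)}}{1-q^{2n+1}},\qquad \sum_{n\ge1}\frac{nq^{n^2}}{(1+q^{3n})^2},\qquad \sum_{n\ge1}\frac{n^2q^n}{1-q^n}.\]
A \textit{multiplier} is a quotient $r_1/r_2$ with $r_1\in\Z[q^{\pm1/N}]$ and $r_2\in1+q^{1/N}\Z[q^{1/N}]$ for some $N$. Let $\cD$ be the set of finite sums $\sum r_iH_i$, where each $r_i$ is a multiplier and each $H_i$ is either a double sum or a holomorphic modular form of integral weight on a congruence subgroup with integral coefficients. The weights need not agree.

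\begin{theorem}\label{thm_main}
There is an algorithm which, given $F=\sum a(n)q^n\in\cD$ and integers $m\ge 2$, $A\ge1$ and $B$, decides whether
\[ a(An+B)\equiv0\pmod m \]
holds for all $n$. Equivalently, one can compute a bound such that the congruence holds for all $n$ as soon as it holds up to this bound.
\end{theorem}

There is a companion result in half-integral weight. By a partial theta function we mean a double sum for which $\Pi$ is contained in a line. Our conventions on mock theta functions are given in Section \ref{sec_mock}.

\begin{theorem}\label{thm_mock}
Theorem \ref{thm_main} also holds for finite sums $F=\sum r_iH_i$, where the $r_i$ are multipliers and each $H_i$ has integral coefficients and is a partial theta function, a weakly holomorphic modular form of weight in $\frac12+\Z$, or a mock theta function. The shadows of the mock theta functions are assumed to lie in one square class.
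\end{theorem}

In particular Waldherr's condition on the progression is not needed. Neither theorem covers general products of modular forms with non-modular series, and the bounds we obtain are very large.

The proof attaches to $F$ a finite invariant which records how the summand jumps across the boundary rays of the regions of summation. It resembles the Dehn invariant of a polyhedron. If it vanishes modulo $m$, the coefficients are governed by Frobenius elements in a number field, and a finite check is possible. If it does not, the congruence is false. This second case needs no computation of coefficients, so it can exclude all progressions at once. Here is an example involving the Hurwitz class numbers.

\begin{cor}\label{cor_hurwitz}
Let $p\ge5$ be prime. Every arithmetic progression contains $\gg X/\log^2X$ integers $n\le X$ with $\sum_{r\in\Z}H(4n-r^2)\not\equiv0\pmod p$.
\end{cor}

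Several ingredients come from earlier work. The use of completely split primes is due to Serre \cite{serre}. Multiplying a mock modular form by a theta function, and testing the resulting divisor sums at integers with few large prime factors, is the approach of \cite{brr}; see also \cite{irr}. Lemma \ref{lem_sieve} adapts Erd\H{o}s' argument for the multiplication table \cite{erdos}. For shifted primes much sharper results of that kind are in \cite{ford}.

\section{Basic facts about double sums}

Until Section \ref{sec_mock} all series and all weight functions are reduced modulo $m$. Quasi-polynomials then become periodic, with computable periods.

\subsection{A normal form}
Let $E$ be a quadratic field or $\Q\times\Q$, with conjugation $x\mapsto\bar x$, norm $\Nm x=x\bar x$ and maximal order $\cO_E$. Put $E_\R:=E\otimes\R$. We call a series $\sum_{n\ge1}a(n)q^n$ \textit{homogeneous} if it is a finite sum of series of the following types.
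\begin{enumerate}
\item[(M)] A holomorphic modular form of integral weight on some $\Gamma_1(N)$ with integral coefficients, with its constant term removed.
\item[(U)] $\sum_{x\ge1}\phi(x)q^{sx^2}$, where $s\ge 1$ is an integer and $\phi$ is periodic.
\item[(C)] $\sum_{\alpha\in E\cap C}\phi(\alpha)q^{s\Nm\alpha}$, where $s\in\Q^\times$ and $C\subset E_\R$ is an open sector, bounded by rational rays, on which $s\Nm>0$. The function $\phi$ is supported on a lattice on which $s\Nm$ is integral, and is invariant under translation by a sublattice.
\end{enumerate}
A \textit{normal form} is a finite expression
\begin{equation}\label{eq_normal}
F=P(q)+\sum_{c\in\Z}q^cF_c(q),\qquad F_c=\sum_{n\ge1}a_c(n)q^n,
\end{equation}
with a Laurent polynomial $P$ and homogeneous series $F_c$.

\begin{lem}\label{lem_normal}
Given the data of Theorem \ref{thm_main}, one can compute a normal form which vanishes if and only if the congruence holds.
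\end{lem}
\begin{proof}
We may replace $q$ by a power of $q$, and we first allow multipliers as coefficients in \eqref{eq_normal}. The set $\Pi\cap\Z^2$ can be effectively written as a finite disjoint union of sets $v_0+\N_0v_1+\dots+\N_0v_j$ with linearly independent $v_1,\dots,v_j$. So we may assume that we sum over $\N_0^j$ with $j\le2$ and, after passing to residue classes, that $\phi$ is constant. For $j\le1$ we obtain a multiplier or, by completing the square, a Laurent polynomial plus a shifted series of type (U).

Let $j=2$ and let $Q_0$ be the quadratic part of $Q$. It is non-negative on the first quadrant. If $Q_0=0$, the sum is a multiplier. If $Q_0=a\lambda^2$ with $a>0$ and a non-zero integral linear form $\lambda$, we first sum over the line $\lambda=k$. This gives a geometric series whose end points are linear in $k$, once $|k|$ is large and the sign and a residue class of $k$ are fixed. Summing it reduces us to $j=1$.

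If $Q_0$ is non-degenerate, write $Q(v)=Q_0(v+v_0)+c$. The form $Q_0$ is positive on the open quadrant and tends to infinity on the points of $v_0+\Z^2$ in it. These points differ from $v_0+\N_0^2$ by finitely many points and half-lines. Since $(\Q^2,Q_0)$ is isometric to some $(E,s\Nm)$, we obtain a shifted series of type (C) and sums with $j\le1$.

Finally let $r(q)\in1+q\Z[q]$ be a common denominator of the multipliers. Multiplication by $\prod_{\zeta^A=1}r(\zeta q)\in1+q^A\Z[q^A]$ does not affect the congruence and gives a normal form. Sieving out a residue class preserves each of the three types.
\end{proof}

\subsection{Walls}
If $s'=s\Nm\beta$, the substitution $\alpha\mapsto\beta\alpha$ turns a series of type (C) for $(E,s')$ into one for $(E,s)$. We therefore assume that the spaces $(E,s\Nm)$ which occur are pairwise non-isometric, and that $s=1$ if $E=\Q\times\Q$. The terms of $F_c$ belonging to one space add up to
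\[ \sum_{\alpha\in E}w(\alpha,\alpha)q^{s\Nm\alpha},\qquad w(\theta,x):=\sum_i\mathbf 1_{C_i}(\theta)\phi_i(x). \]
We call this a \textit{cone part} of $F_c$. Its \textit{walls} are the boundary rays of the $C_i$ on which $\Nm\ne0$. On each wall we choose a vector $u\in E$, scaled so that any two of the norms $\Nm u$ are equal if their quotient is a square.

Fix $\iota\in E_\R^\times$ with $\bar\iota=-\iota$. The \textit{jump} of a function of $\theta$ at $v$ is its value at $ve^{\varepsilon\iota}$ minus its value at $ve^{-\varepsilon\iota}$, for small $\varepsilon>0$. Multiplication by elements of $E_\R^\times$ preserves this orientation, and conjugation reverses it. Let $j_u(x)$ be the jump of $w(\cdot,x)$ at $u$, and put
\[ \psi_\nu(z):=\sum_{\Nm u=\nu}j_u(uz), \]
where $u$ runs over the chosen vectors. We call the cone part \textit{balanced} if
\[ \psi_\nu(z)=\psi_\nu(\bar z)\qquad\text{for all $\nu$ and all $z\in E$.} \]
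This is a finite condition, because the $\psi_\nu$ are periodic functions on lattices.

\begin{theorem}\label{thm_structure}
Let $F$ be a normal form \eqref{eq_normal}.
\begin{enumerate}
\item If some cone part of some $F_c$ is not balanced, then $F$ has $\gg X/\log^2X$ non-zero coefficients up to $q^X$.
\item If all cone parts are balanced, then $F=0$ if and only if $P=0$ and all $F_c=0$. Moreover, $F_c=0$ holds if $a_c$ vanishes on a certain computable finite set.
\end{enumerate}
\end{theorem}

\section{Congruences for double sums}
In this section we prove Theorem \ref{thm_structure}. We fix a normal form and begin by choosing some data, all of which can be computed.

Write each form of type (M) as $\sum_ie_ig_i(d_i\tau)$, where the $g_i$ are normalized newforms or Eisenstein eigenforms (including the series of weight $2$ and level $1$) and the $d_i$ divide the level. Let $\mathfrak o$ be the ring of integers of a number field containing the $e_i$ and all eigenvalues and character values involved. Choose an integer $D\ge1$ with all $De_i\in\mathfrak o$, and put $M:=2mD$.

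Let $S$ be a finite set of primes containing the divisors of $M$, of the levels, of the periods in (U) and of the discriminants of the $E$. We also require that the numbers $s$ and the vectors $u$ are $S$-units, that the lattices in (C) agree with $\cO_E$ outside $S$, and that all ideals of $\cO_S:=\cO_E[1/S]$ are principal. The $\phi_i$ then extend from $\cO_S$ to locally constant, compactly supported functions on $E_S:=\prod_{t\in S}E\otimes\Q_t$.

Let $f\ge4$ be an integer whose set of prime divisors is $S$, and let $\cU=\prod_{t\in S}\cU_t\subset E_S^\times$ be the group of units congruent to $1$ modulo $f$. We take $f$ so divisible that the $\phi_i$ are $\cU$-invariant and supported in $f^{-1}\cO_E$, and that the periods in (U) divide $f$. Ray class groups are narrow and taken modulo $f$ unless stated otherwise. For $\Q\times\Q$ this means $(\Z/f)^\times\times(\Z/f)^\times$.

Finally let $K/\Q$ be a finite Galois extension, unramified outside $S$, which contains the $f$-th roots of unity, the ray class fields, and the fields cut out modulo $M$ by the Galois representations of the $g_i$ \cite{deligne,deligneserre}. The latter fields have computably bounded degree, so Hermite's theorem allows us to compute such a $K$. We recall that for $t\notin S$ the Hecke polynomial of $g_i$ at $t$ is the characteristic polynomial of Frobenius.

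\subsection{Orbit sums}
Consider one cone part. Let $\Gamma$ be the group of units of norm $1$ in $\cO_S$. For $s\Nm\theta>0$ and $x\in E_S^\times$ put
\[ \Phi^+_w(\theta,x):=\sum_{\gamma\in\Gamma}w(\gamma\theta,\gamma x),\qquad \Phi(\theta,x):=\Phi_w^+(\theta,x)+\Phi_w^+(\bar\theta,\bar x). \]
The sum is locally finite. Indeed, the support of the $\phi_i$ bounds the valuations of $\gamma$. This leaves finitely many $\gamma$ unless $E$ is a real field. In that case the closure of $C_i$ contains no isotropic ray, so $\gamma$ is also bounded at infinity. Hence $\Phi_w^+(\cdot,x)$ is a step function of the ray through $\theta$. For $E=\Q\times\Q$ it has finitely many steps. We call $\theta$ \textit{special} if its ray contains a unit of $\cO_S$.

\begin{lem}\label{lem_orbit}
\begin{enumerate}
\item The function $\Phi_w^+(\cdot,x)$ is locally constant away from the rays of those units $v\in\cO_S^\times$ whose norm $\nu$ is one of the $\Nm u$. Its jump at such a $v$ is $\psi_\nu(x/v)$, and the jump of $\Phi(\cdot,x)$ is $\psi_\nu(x/v)-\psi_\nu(\bar x/\bar v)$.
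\item Write $n=n_Sk$, where $n_S$ is composed of primes in $S$ and $k$ is prime to $S$. The $n$-th coefficient of the cone part is the sum of $\Phi_w^+(\alpha,\alpha)$ over the $\Gamma$-orbits of solutions $\alpha\in\cO_S$ of $s\Nm\alpha=n$. If there is a solution, then $\alpha\mapsto\alpha\cO_S$ is a bijection from these orbits to the ideals of norm $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A discontinuity can only occur on a ray through some $v=\gamma^{-1}u$. By our scaling, $\gamma' v$ lies on the wall through $u'$ only if $\gamma' v=u'$. This happens for exactly one $\gamma'\in\Gamma$ if $\Nm u'=\nu$, and for none otherwise. So the jump is $\sum_{\Nm u'=\nu}j_{u'}(u'x/v)$.

(2) The first claim and the injectivity are clear. Two ideals of the same norm differ by a factor $(\beta/\bar\beta)$, because the primes outside $S$ are unramified and all ideals are principal. This gives surjectivity.
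\end{proof}

If the cone part is balanced, it follows that $\Phi(\theta,x)$ has the same value for all non-special $\theta$ in one connected component of $E_\R^\times$.

\subsection{Behaviour at the primes in $S$}
The second formula of the next lemma is needed because $m$ may be even.

\begin{lem}\label{lem_bad}
Suppose that the cone part is balanced, and let $t\in S$. There is a computable $L\ge1$ such that
\[ \Phi(\theta,t^Lx)=\Phi(\theta,x),\qquad \Phi_w^+(\alpha,t^L\alpha)=\Phi_w^+(\alpha,\alpha). \]
The first formula holds if $\theta$ is not special and $v_t(\Nm x)\ge L$. The second holds if $\alpha\in E$ satisfies $s\Nm\alpha>0$, $\bar\alpha\in\Gamma\alpha$ and $v_t(\Nm\alpha)\ge L$.
\end{lem}
\begin{proof}
Choose $h\ge1$ with $t^h\in\cU_{t'}$ for all $t'\in S\setminus\{t\}$, and put
\[ w_1(\theta,x):=w(\theta,t^hx)-w(\theta,x). \]
This vanishes if the $t$-component of $x$ is small. If $t$ does not split in $E$, then $\Phi^+_{w_1}(\theta,x)=0$ for large $v_t(\Nm x)$, and we are done.

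Suppose that $t=\mathfrak p\bar{\mathfrak p}$ splits, and write $(x_1,x_2)\in\Q_t^2$ for the $t$-component of $x$. After replacing $h$ by a multiple, we find $\gamma_0\in\Gamma$ which lies in $(t^{-h},t^h)\cU_t$, in $\cU_{t'}$ for $t'\ne t$, and in the identity component of $E_\R^\times$. Namely, take a power of $\bar\pi/\pi$, where $\pi$ generates a power of $\mathfrak p$.

Let $w_+$ and $w_-$ arise from $w_1$ by setting $x_1=0$ and $x_2=0$, respectively. If $v_t(\Nm x)$ is large, then $x_1$ or $x_2$ is small, and therefore $w_1=w_++w_-$ at $x$. Define
\[ \Psi(\theta,x):=\Phi^+_{w_+}(\theta,x)+\Phi^+_{w_-}(\bar\theta,\bar x). \]
These sums are locally finite, since the remaining coordinate is confined to a compact subset of $\Q_t^\times$. The function $\Psi$ is invariant under $\Gamma$ and $\cU$ and does not depend on $x_1$.

As in Lemma \ref{lem_orbit}, the jump of $\Psi(\cdot,x)$ at $v$ is $\psi'(z)-\psi'(\bar z)$. Here $\psi'(z)=\psi_\nu(t^hz)-\psi_\nu(z)$, and $z$ is $x/v$ with its first coordinate at $t$ replaced by $0$. By assumption all these jumps vanish. For non-special $\theta$ we conclude that
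\begin{equation}\label{eq_psi}
\Psi(\theta,t^hx)=\Psi(\theta,\gamma_0x)=\Psi(\gamma_0^{-1}\theta,x)=\Psi(\theta,x).
\end{equation}
For large $v_t(\Nm x)$ we have $\Phi(\theta,t^hx)-\Phi(\theta,x)=\Psi(\theta,x)+\Psi(\bar\theta,\bar x)$. Thus $j\mapsto\Phi(\theta,t^{jh}x)$ is an arithmetic progression in $\Z/m$ and has period $m$.

Now let $x=t^{jh}\alpha$. The pair $(\bar\alpha,\bar x)$ is in the $\Gamma$-orbit of $(\alpha,x)$, so
\[ \Phi_w^+(\alpha,t^hx)-\Phi_w^+(\alpha,x)=\Psi(\alpha,x). \]
If $\gamma\alpha$ lies on the wall through $u$, then $\gamma x$ is a rational multiple of $u$. For large $v_t(\Nm\alpha)$ both its coordinates at $t$ are therefore small, and $w_\pm(\cdot,\gamma x)=0$. The same applies to $\gamma\bar\alpha$. Hence $\Psi(\cdot,x)$ is constant near $\alpha$, and \eqref{eq_psi} shows that $\Psi(\alpha,t^{jh}\alpha)$ does not depend on $j$. Again we get period $m$. A large multiple $L$ of $mh$ has the required properties.
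\end{proof}

\subsection{Balanced series}
\begin{prop}\label{prop_frob}
Let $\sum a(n)q^n$ be a sum of terms of types (M) and (U) and of balanced cone parts, all taken from our normal form. There are a computable $L$, a finite commutative ring $\cA$ of computable order, and a multiplicative function $b$ from the positive integers prime to $S$ to $\cA$, such that:
\begin{enumerate}
\item $a(n_Sk)$ depends only on $n_S$ and $b(k)$, and it vanishes if $b(k)=0$.
\item $a(nt^L)=a(n)$ if $t\in S$ and $t^L\mid n$.
\item For primes $t\notin S$ we have $\sum_jb(t^j)T^j=(1-b_1T+b_2T^2)^{-1}$, where $b_1$ and $b_2$ depend only on the Frobenius class of $t$ in $K$.
\item If $t\notin S$ splits completely in $K$, then $b(t^{M-1})=0$ and $b(t^M)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
By taking products of rings we may treat each summand separately.

For (M), let $b(k)$ be the tuple of the $k$-th coefficients of the $g_i$ in $\mathfrak o/M$. The coefficients of $g_i$ at the powers of $t\in S$ satisfy a linear recurrence, so they are eventually periodic modulo $M$. If $t$ splits completely, then $b(t^j)=j+1$. All four claims follow.

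For (U), take $b=\delta$, with values in the group ring $(\Z/M)[(\Z/f)^\times]$. Here $\delta(k):=[\kappa]$ if $k=\kappa^2$ with $\kappa>0$, and $\delta(k):=0$ if $k$ is not a square. Claims (1) to (3) are immediate, and (4) holds since $M$ is even.

For a balanced cone part, let $\mathcal G$ be the ray class group and put $b:=(\rho,\delta)$, where
\[ \rho(k):=\sum_{\Nm\fa=k}[\fa]=\sum_{g\in\mathcal G}\rho_g(k)\,g\in(\Z/M)[\mathcal G]. \]
Class field theory gives (3) and (4). If $\fa=\alpha\cO_S$ with $s\Nm\alpha=n_S\Nm\fa$, put $\Lambda(n_S,\fa):=\Phi(\theta,\alpha)$, where $\theta$ is non-special and in the component of $\alpha$. If there is no such $\alpha$, put $\Lambda(n_S,\fa):=0$. Multiplying $\alpha$ by a totally positive $\beta\equiv1\pmod f$ changes neither its component nor its class modulo $\cU$. So $\Lambda(n_S,\fa)$ depends only on $n_S$ and $[\fa]$. It is also invariant under $\fa\mapsto\bar\fa$.

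If $\fa\ne\bar\fa$, then $\alpha$ is not special, and $\fa=\bar\fa$ only holds for $\fa=(\kappa)$ with $k=\kappa^2$. Lemma \ref{lem_orbit} therefore gives
\[ a(n_Sk)=\sum_{\substack{\{\fa,\bar\fa\},\ \fa\ne\bar\fa\\ \Nm\fa=k}}\Lambda(n_S,\fa)\;+\;\Phi_w^+(\alpha_0,\kappa\alpha_0). \]
The last term is present only if $k=\kappa^2$ and there is $\alpha_0\in\cO_S^\times$ with $s\Nm\alpha_0=n_S$. It depends only on $n_S$ and $\delta(k)$. The number of pairs with classes $\{g,\bar g\}$ is $\rho_g(k)$ if $g\ne\bar g$. If $g=\bar g$, it is $(\rho_g(k)-\epsilon)/2$, where $\epsilon=1$ if $k=\kappa^2$ and $(\kappa)\in g$, and $\epsilon=0$ otherwise. Since $2m\mid M$, these numbers are determined modulo $m$ by $b(k)$, and they vanish if $b(k)=0$. This proves (1). Claim (2) follows from Lemma \ref{lem_bad}, applied to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure} (2)]
Suppose that $a_c(n)\ne0$. For each of the other shifts $c'$ put $h:=c-c'$ and choose a prime $t\notin S$ with $t\nmid nh$ which splits completely in $K$ and in the splitting field of $nY^M+h$. We take these primes distinct. By Hensel's lemma there is a unit $y$ modulo $t^M$ with $v_t(ny^M+h)=M-1$.

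Since $K$ is unramified outside $S$, Chebotarev's theorem gives arbitrarily large primes $\ell$ which split completely in $K$ and satisfy all the congruences $\ell\equiv y\pmod{t^M}$. By Proposition \ref{prop_frob},
\[ a_c(n\ell^M)=a_c(n),\qquad a_{c'}(n\ell^M+c-c')=0\quad(c'\ne c). \]
Hence $F\ne0$. So $F=0$ forces all $F_c=0$, and then $P=0$.

It remains to test $F_c=0$. By Proposition \ref{prop_frob} it suffices to let $n_S$ run over the numbers whose exponents are less than $2L$, and $k$ over a set on which $b$ takes all its values. Every value $b(t^j)$ already occurs for some $j\le|\cA|^2$. A product in $\cA$ with more than $|\cA|$ factors can be shortened, because two of its partial products agree. So we choose $|\cA|$ primes outside $S$ in each Frobenius class, and let $k$ run over their products with exponents at most $|\cA|^2$.
\end{proof}

\subsection{Two results on primes}
The first result allows us to move the angle of a prime in one quadratic field while keeping its angles in the others.

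\begin{lem}\label{lem_hecke}
Let $K'\supseteq K$ be a finite Galois extension of $\Q$, and let $\ell_0\notin S$ be a prime unramified in $K'$. Let $E_1,\dots,E_r$ be those of our quadratic fields in which $\ell_0$ splits. For each $i$ fix a prime $\fl_i\mid\ell_0$ of $E_i$ and a non-empty open sector $V_i$ in the identity component of $E_{i,\R}^\times$. For $\varepsilon>0$ and large $X$ there are $\gg X/\log X$ primes $\ell\in[X,(1+\varepsilon)X]$ such that:
\begin{enumerate}
\item $\ell$ and $\ell_0$ have the same Frobenius class in $K'$.
\item For each $i$ there is $\beta_i\in E_i\cap V_i$ with $\beta_i\equiv1\pmod f$ such that $\beta_i\fl_i$ is a prime above $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (2) is unchanged if we conjugate both $\fl_i$ and $V_i$. So we may assume that one prime of $K'$ lies above all $\fl_i$. Let $\sigma$ be its Frobenius element and $K_0$ the fixed field of $\sigma$. It contains the $E_i$.

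For totally positive $\beta\equiv1\pmod f$ put $\lambda_i((\beta)):=\beta/|\beta|$ if $E_i$ is imaginary. If $E_i$ is real, put
\[ \lambda_i((\beta)):=\exp\left(2\pi \sqrt{-1}\,\frac{\log(\beta/\bar\beta)}{\log(\epsilon_i/\bar\epsilon_i)}\right), \]
where $\epsilon_i$ generates the totally positive units congruent to $1$ modulo $f$. Extend $\lambda_i$ to a Hecke character of $E_i$. For $a_i\in\Z$ and a character $\xi$ of $\mathrm{Gal}(K'/K_0)=\langle\sigma\rangle$ consider the Hecke character
\[ \chi:=\xi\prod_i(\lambda_i\circ\Nm_{K_0/E_i})^{a_i} \]
of $K_0$. Near $1$ its archimedean part is $x\mapsto\exp(\sum_\varsigma c_\varsigma\log\varsigma(x))$, summed over the embeddings $\varsigma$ of $K_0$. Here $c_\varsigma=\sum_ia_i\kappa_i\omega_i(\varsigma)$, where $\kappa_i\ne0$ and $\omega_i$ is the quadratic Galois character of $E_i$. For a power of the norm, $c_\varsigma$ is constant. As $1,\omega_1,\dots,\omega_r$ are linearly independent, $\chi$ is a power of the norm only if all $a_i=0$ and $\xi=1$.

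In all other cases Hecke's prime number theorem \cite[Ch.~XV]{lang} gives $\sum_{\Nm\mathfrak P\le X}\chi(\mathfrak P)=o(X/\log X)$. By Weyl's criterion, the Frobenius elements of the primes $\mathfrak P$ of $K_0$ of degree one and the numbers $\lambda_i(\Nm_{K_0/E_i}\mathfrak P)$ are jointly equidistributed. If the Frobenius element is $\sigma$, then $\Nm_{K_0/E_i}\mathfrak P$ is in the ray class of $\fl_i$, so it equals $\beta_i\fl_i$. If moreover $\lambda_i((\beta_i))$ lies in a suitable arc, then $\beta_i\in V_i$, after multiplication by a power of $\epsilon_i$ in the real case.
\end{proof}

\begin{lem}\label{lem_sieve}
Fix integers $n_0\ge1$ and $h\ne0$ and a real number $Z>1$, and put $I:=[X/Z,ZX]$. The number of pairs of primes $\ell_1,\ell_2\in I$ for which $n_0\ell_1\ell_2+h=de$ with integers $d,e\in I$ is $o(X^2/\log^2X)$.
\end{lem}
\begin{proof}
Let $\mathcal P$ be the set of primes $t\le X^{1/10}$ with $t\nmid n_0h$. Let $\omega^*$ count the prime divisors in $\mathcal P$, and put $\mathcal L:=\log\log X$. Expanding the square and applying the Bombieri-Vinogradov theorem, we get, uniformly in $\ell_2$,
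\[ \sum_{\ell_1\in I}\left(\omega^*(n_0\ell_1\ell_2+h)-\mathcal L\right)^2\ll\mathcal L\,\frac{X}{\log X}. \]
By the Brun-Titchmarsh inequality, the number of $t\in\mathcal P$ with $t^2\mid n_0\ell_1\ell_2+h$ is $O(1)$ on average. Apart from $o(X^2/\log^2X)$ pairs we thus have $\omega^*(d)+\omega^*(e)\le\frac32\mathcal L$. So we may assume that $d$ lies in $\mathcal Y:=\{d\in I:\omega^*(d)\le\frac34\mathcal L\}$. By Tur\'an's inequality $|\mathcal Y|=o(X)$.

Fix $d\in I$ and put $d':=d/\gcd(d,n_0)$. For large $X$, if $d\mid n_0\ell_1\ell_2+h$ has a solution, then it is equivalent to $\ell_1\ell_2\equiv g\pmod{d'}$ for a unit $g$. For $e_1,e_2$ prime to $d'$, Weil's bound for Kloosterman sums gives
\[ \#\{x,y\le ZX: xy\equiv g\ (d'),\ e_1\mid x,\ e_2\mid y\}=\frac{\varphi(d')(ZX)^2}{d'^2e_1e_2}+O(X^{1/2+\varepsilon}). \]
We apply an upper bound sieve of level $X^{1/10}$ to each of $x$ and $y$, using the primes not dividing $d'$. It shows that $d$ accounts for $\ll X^2/(\varphi(d)\log^2X)$ pairs. Finally $\sum_{d\in\mathcal Y}1/\varphi(d)=o(1)$ by the Cauchy-Schwarz inequality. All the tools used here can be found in \cite{ik}.
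\end{proof}

\subsection{Unbalanced series}
\begin{proof}[Proof of Theorem \ref{thm_structure} (1)]
Suppose that the cone part of $F_c$ belonging to $(E,s)$ is not balanced.

\textit{Step 1: removing the other shifts.} For each $c'\ne c$ put $h:=c-c'$. Choose a prime $t$ which splits completely in $K$, and for each of our quadratic fields a prime $t'$ which is inert in it. All these primes are to be distinct, outside $S$, and prime to the numbers $h$. We can impose the conditions
\[ v_t(n+h)=M-1,\qquad v_{t'}(n+h)=1 \]
for all $c'$ by a single congruence $n\equiv y\pmod T$, where $T$ is prime to $S$ and $y$ is a unit. For such $n$ the terms of types (M) and (U) do not contribute to $a_{c'}(n+h)$, by Proposition \ref{prop_frob}. The cone parts belonging to fields do not contribute either, because of the inert primes.

For $\Q\times\Q$ we arrange the solutions of $z_1z_2=n+h$ in groups
\[ (t^jz_1',\,t^{M-1-j}z_2'),\qquad 0\le j<M. \]
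Since $t\equiv1\pmod f$, each $\phi_i$ is constant on a group. So the group contributes $M$ equal terms, that is zero, unless a wall meets the closed sector which it spans. In that case $|z_1|\asymp\sqrt n$, and the integer $fz_1$ divides $f^2(n+h)$. We conclude that for $n\equiv y\pmod T$,
\begin{equation}\label{eq_kill}
a_{c'}(n+h)=0\quad\text{unless $n+h$ has a divisor $d\asymp\sqrt n$.}
\end{equation}

\textit{Step 2: a base point.} By Lemma \ref{lem_orbit} there are a wall vector $u$ and $x\in E_S^\times$ such that $\Phi(\cdot,x)$ has a jump $J\ne0$ at $u$. By weak approximation there is $\alpha\in E^\times$ which lies in $x\cU$ and in the component of $u$, is a unit at $T$, and satisfies $s\Nm\alpha\equiv y\pmod T$. Every ray class modulo $fT$ contains a product of two split primes. So we can also arrange that $\alpha\cO_S=\fl_1\fl_2$, with split primes $\fl_j$ above distinct primes $\ell_j^0\nmid fT$. For $E=\Q\times\Q$ we take $\fl_1=(\ell_1^0,1)$ and $\fl_2=(1,\ell_2^0)$. Write
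\[ n^0:=s\Nm\alpha=n_0\ell_1^0\ell_2^0. \]
Since $J\ne0$, some $\phi_i$ is non-zero at a vector of the same norm as $\alpha$. Hence $n_0$ is a positive integer.

We now consider $n=n_0\ell_1\ell_2$, where the distinct primes $\ell_j\asymp X$ are obtained from $\ell_j^0$ by Lemma \ref{lem_hecke} with $K'=K(e^{2\pi i/T})$. Then $n\equiv y\pmod T$. We may still prescribe the sectors, and we may confine $\ell_1/\ell_2$ to any open interval. Each such choice leaves $\gg X^2/\log^2X$ values of $n$.

\textit{Step 3: the other terms of $F_c$.} The terms of types (M) and (U) have the same coefficients at $n$ and $n^0$. A cone part for $(E,s')$ with $s'\ne s$ contributes nothing, since $s'\Nm$ and $s\Nm$ have no non-zero value in common.

Let $E'\ne E$ be one of our fields. If some $\ell_j^0$ is inert in $E'$, there is no contribution. Otherwise we take both sectors for $E'$ in a small neighbourhood of the ray through $1$. The orbits of solutions for $n$ arise from those for $n^0$ on multiplying by $\beta_1$ or $\bar\beta_1$ and by $\beta_2$ or $\bar\beta_2$, where $\beta_j\in E'$ belongs to $\ell_j$. The solutions for $n^0$ are not special. So by Lemma \ref{lem_orbit} the contributions at $n$ and $n^0$ agree if the sectors are small enough.

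The orbits for $\Q\times\Q$ are represented by
\[ (n_0\ell_1\ell_2,1),\quad(n_0,\ell_1\ell_2),\quad(n_0\ell_1,\ell_2),\quad(n_0\ell_2,\ell_1). \]
These vectors are fixed modulo $\cU$. For large $X$ the first two give a constant contribution. The last two give a step function of $\ell_1/\ell_2$ with finitely many steps. If $E$ is a field, we confine $\ell_1/\ell_2$ to an interval on which this function is constant.

\textit{Step 4: crossing the wall.} Let $E$ be a field, and let $\alpha'$ be a solution for $n^0$ which generates $\fl_1\bar\fl_2$. With $\beta_j\in E$ as above, our cone part contributes
\[ \Phi(\alpha\beta_1\beta_2,\alpha)+\Phi(\alpha'\beta_1\bar\beta_2,\alpha'). \]
Choose $\varrho_\pm$ in the identity component of $E_\R^\times$ with $\alpha\varrho_\pm^2=ue^{\pm\varepsilon\iota}$ for a small $\varepsilon>0$. Take both $\beta_j$ in a small sector around $\varrho_+$, or both in a small sector around $\varrho_-$. Then $\beta_1\bar\beta_2$ is close to the ray through $1$, so the second term is the same for the two choices. The first terms differ by $J$.

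If $E=\Q\times\Q$, write $\alpha=(z_1\ell_1^0,z_2\ell_2^0)$. The cone part contributes a constant plus $\Phi((z_1\ell_1,z_2\ell_2),\alpha)$. Two short intervals for $\ell_1/\ell_2$, on either side of the value corresponding to $u$, again give contributions which differ by $J$.

In both cases we have two families of $\gg X^2/\log^2X$ integers $n\asymp X^2$. On each of them $a_c(n)$ is constant, and the two constants differ by $J$. So one constant is non-zero. By \eqref{eq_kill} and Lemma \ref{lem_sieve}, the coefficient of $q^{n+c}$ in $F$ equals $a_c(n)$ for all but $o(X^2/\log^2X)$ of these $n$.
\end{proof}

\subsection{Application of Theorem \ref{thm_structure}}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Compute the normal form of Lemma \ref{lem_normal} and test whether its cone parts are balanced. If one is not, the congruence fails. Otherwise Theorem \ref{thm_structure} (2) decides it. When it fails, a search finds a counterexample, and this provides the bound.
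\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_hurwitz}]
The Kronecker-Hurwitz relation states that $\sum_rH(4n-r^2)=\sum_{z_1z_2=n}\max(z_1,z_2)$, where $z_1,z_2\ge1$. After sieving out the class $B$ modulo $A$ we have a homogeneous series with the single wall vector $u=(1,1)$. Up to sign, $\psi_1(z)=z_1-z_2$ for $z\in\Z^2$ with $z_1z_2\equiv B\pmod A$. Since $p\ge5$, there is $z_1$ prime to $Ap$ with $z_1^2\not\equiv B\pmod p$. If $z_1z_2\equiv B\pmod{Ap}$, then $\psi_1(z)\ne\psi_1(\bar z)$. So Theorem \ref{thm_structure} (1) applies.
\end{proof}

\section{Mock theta functions}\label{sec_mock}
We return to characteristic zero and write $q=e^{2\pi i\tau}$ and $y=\operatorname{Im}\tau$. For rational $a$ with $|a|<\frac12$ put
\[ R_a(\tau):=\sum_{\rho\in a+\frac12+\Z}\sgn(\rho)\operatorname{erfc}\left(|\rho|\sqrt{2\pi y}\right)q^{-\rho^2/2}. \]
By a \textit{mock theta function} we mean the holomorphic part $H$ of a harmonic weak Maass form $\widehat H$ of weight $\frac12$ whose non-holomorphic part is a rational linear combination of functions $R_a(s\tau)$, for some positive rational $s$. The square class of its shadow is that of $s$. This includes Ramanujan's functions $\mathrm f$ and $\omega$ and the Cesaro function of \cite{waldherr}, up to powers of $q$.

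All forms of half-integral weight are taken with the $\theta$-multiplier on some $\Gamma(N)$. They are given to the algorithm by their weight, their level, their Fourier expansion, and a number $s_0$ such that $\widehat H|\gamma=O(e^{2\pi s_0y})$ as $y\to\infty$ for all $\gamma\in\SL_2(\Z)$.

\subsection{Zwegers' results on $\mu$}
Let $\vartheta(v;\tau):=\sum_{\nu\in\frac12+\Z}q^{\nu^2/2}e^{2\pi i\nu(v+1/2)}$. For $u,v\notin\Z\tau+\Z$, Zwegers \cite{zwegers} defines $\widetilde\mu(u,v;\tau):=\mu(u,v;\tau)+\frac i2R(u-v;\tau)$, where
\begin{align*}
\mu(u,v;\tau)&:=\frac{e^{\pi iu}}{\vartheta(v;\tau)}\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}e^{2\pi inv}}{1-q^ne^{2\pi iu}},\\
R(u;\tau)&:=\sum_{\nu\in\frac12+\Z}\left(\sgn\nu-\operatorname{erf}\left(\left(\nu+\tfrac{\operatorname{Im}u}{y}\right)\sqrt{2\pi y}\right)\right)(-1)^{\nu-\frac12}q^{-\nu^2/2}e^{-2\pi i\nu u}.
\end{align*}
By \cite[Theorem 1.11]{zwegers}, $\widetilde\mu$ transforms like a Jacobi form of weight $\frac12$ with the multiplier of $\eta^{-3}$ and with index $-\frac12$ in $u-v$. For rational $a,b,a',b'$ consider
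\[ W(\tau):=q^{(b^2-a^2)/2}\,\vartheta(v;\tau)\,\widetilde\mu(u,v;\tau),\qquad u=(a+b)\tau+a',\quad v=b\tau+b'. \]
It follows that, up to roots of unity, $W$ depends only on the parameters modulo $1$, and that $\SL_2(\Z)$ permutes these functions in weight $1$ up to roots of unity. Each of them is invariant under a computable congruence subgroup.

\begin{lem}\label{lem_mu}
For rational $|a|<\frac12$ let $M_a(\tau):=2q^{-a^2/2}\widetilde\mu\left(a\tau+\frac\tau3+\frac12,\frac\tau3;\tau\right)$.
\begin{enumerate}
\item The non-holomorphic part of $M_a$ is $R_a$, and $\eta(\frac\tau3)(M_a-R_a)\in\cD$.
\item The function $\eta(\frac\tau3)M_a(\tau)$ transforms with weight $1$ on a congruence subgroup and is bounded at every cusp.
\end{enumerate}
\end{lem}
\begin{proof}
The definition gives $iq^{-a^2/2}R(a\tau+\frac12;\tau)=R_a(\tau)$, and the triple product gives $\vartheta(\frac\tau3;\tau)=-iq^{-1/18}\eta(\frac\tau3)$. Hence $\eta(\frac\tau3)(M_a-R_a)$ is a rational power of $q$ times
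\[ -2\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2+n/3}}{1+q^{n+a+1/3}}. \]
Expanding the denominators proves (1).

For (2) it suffices to show that every $W$ with $|a|\le\frac12$ is bounded as $y\to\infty$. This is clear for $q^{b^2/2}\vartheta(v;\tau)$ and $q^{-a^2/2}R(u-v;\tau)$. The $n$-th term of the remaining sum has order $\frac12(x^2-a^2+|x+a|)$ in $q$, where $x=n+b$. This is non-negative, because $x^2-a^2\ge-2a(x+a)$.
\end{proof}

\subsection{Congruences for mock theta functions}
\begin{proof}[Proof of Theorem \ref{thm_mock}]
We may assume that $m=p^e$ is a prime power and that all exponents in the $r_i$ and $H_i$ are integers. Splitting the sum into residue classes shows that $R_a(s\tau)$ is a sum of functions $R_{a'}(sd^2\tau)$, for every integer $d\ge1$. So there is a multiple $N_0$ of $72A$ such that, for every $k\ge1$ and $N:=N_0p^{2k}$, all non-holomorphic parts are rational combinations of the $R_a(N\tau)$. We choose $k$ with $p^{2k}\ge8N_0s_0$, where $s_0$ is valid for all our forms, and put
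\[ \Theta(\tau):=\eta(N\tau/3). \]
This is a unit of $\Z((q^A))$. So $F$ satisfies the congruence if and only if $\Theta F$ does.

If $H$ is a partial theta function, then $\Theta H\in\cD$ by the pentagonal number theorem. Otherwise let $\sum_ac_aR_a(N\tau)$ be the non-holomorphic part of $\widehat H$. For weakly holomorphic $H$ we have $\widehat H=H$ and the sum is empty. Then
\[ G:=\Theta\cdot\Big(\widehat H-\sum_ac_aM_a(N\tau)\Big) \]
is a weakly holomorphic modular form of integral weight. Let $d$ be a common denominator of all the $c_a$ which occur for $F$. By Lemma \ref{lem_mu} (1), $d\,\Theta H-d\,G\in\cD$. In particular $d\,G$ has integral coefficients.

At a cusp with denominator $c$ the order of $\Theta$ in $q$ is $\gcd(c,N/3)^2/(8N)$. This is at least $s_0$ if $p^{2k}\mid c$. By Lemma \ref{lem_mu} (2), $G$ is holomorphic at these cusps and has order at least $-s_0$ at the others. The holomorphic modular form
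\[ Y_j:=\left(\eta(\tau)^{p^{2k}}\big/\eta(p^{2k}\tau)\right)^{24p^j} \]
is congruent to $1$ modulo $p^j$, and it has order at least $p^j$ at every cusp with $p^{2k}\nmid c$. Choose $j\ge e':=e+v_p(d)$ with $p^j\ge s_0$. Then $d\,GY_j$ is a holomorphic modular form congruent to $d\,G$ modulo $p^{e'}$.

We have thus computed an element of $\cD$ which is congruent to $d\,\Theta F$ modulo $p^{e'}$. Theorem \ref{thm_main}, applied to this element and this modulus, decides the congruence for $F$.
\end{proof}

\end{document}
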